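# Casimir densities for branes of arbitrary tension on AdS bulk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the brane-induced vacuum expectation value (VEV) of the energy-momentum tensor for all pure-tension branes in $(D+1)$-dimensional AdS spacetime, $D\ge 3$. These include a brane meeting the AdS boundary at an arbitrary angle and a de Sitter (dS) brane. The previously solved parallel and perpendicular branes are special members of this family. We consider a massive scalar field with general curvature coupling and the Robin condition, a massive Dirac field with the bag condition, and the electromagnetic field with the perfect conductor and confining conditions. For one or two branes, the result is a single exponentially convergent integral or series. The exact stability bound on the Robin coefficient is found. For the Dirac, electromagnetic and minimally coupled (Dirichlet or Neumann) scalar fields, the signs of the energy density, normal pressure and interaction force are determined at all distances. Unless the field is conformally invariant, its normal pressure changes sign exactly once on the obtuse side of a tilted brane. On the horizon of a dS brane the VEV reduces to a cosmological constant, which is found explicitly. We also show that the off-diagonal stress known for a perpendicular brane produces no shear force when the boundary condition is covariant.

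## 1 Introduction

A brane whose only source of stress is its tension can be embedded in anti-de Sitter (AdS) spacetime in three ways. At the critical tension it is flat and parallel to the AdS boundary, as in the Randall–Sundrum model [1]. Below the critical value it has AdS geometry and meets the boundary at an angle fixed by the tension. This is the setting of Karch–Randall models and of the AdS/BCFT correspondence [2,3]. Above the critical value it is a dS spacetime and describes an inflating braneworld [4]. In each case the brane polarizes the vacuum of the bulk fields, and the resulting energy-momentum tensor is the source in the semiclassical Einstein equations.

The local VEVs have been studied in detail for two values of the tension, reviewed by Saharian in [5]. For the critical tension they are known for scalar [6,7], Dirac [8] and electromagnetic [9] fields. Zero tension corresponds to a brane perpendicular to the boundary, for which the scalar problem was solved in [10]. Later work extended this to two perpendicular branes [11], to surface densities [12] and, recently, to the electromagnetic field [13]. The case of dS branes is named in [5] as an open direction.

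For other tensions, the available results mainly concern global quantities. Norman [14] evaluated the scalar effective action between two AdS branes, and effective actions for dS branes are given in [15,16]. Naylor and Sasaki [17] found the mean field squared between dS branes for scalar fields equivalent to a conformal one. Pujolàs and Tanaka [18] studied the scalar energy-momentum tensor for a dS brane in a flat bulk. Classical scalar and vector modes for tilted branes appear in [19,20].

In the present paper the vacuum energy-momentum tensor is obtained for an arbitrary tension and for all three fields. To our knowledge, apart from conformally invariant fields, it has not been given before for tilted or dS branes on AdS bulk. For the massive Dirac field the result appears to be new even at a right angle. Two ingredients of the method are taken from earlier work. The conformal map to the product of an interval and a constant curvature space, with the resulting Legendre functions, is used in [14,17]. The transverse Green function was applied to flat branes in [6] and suggested for dS branes in [17].

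The paper is organized as follows. Section 2 presents the mode functions and the stability condition. The general formula for the energy-momentum tensor is derived in Section 3. It is applied to a tilted brane in Section 4 and to a dS brane in Section 5. The forces between two branes are considered in Section 6, and Section 7 summarizes the results.

## 2 Mode functions

### 2.1 Geometry and the vacuum state

We set the AdS radius $a$ to unity. It is restored by the replacements $m\to ma$, $\beta\to\beta/a$ and by a factor $a^{-D-1}$ in the energy-momentum tensor. The line element is written as

$$ds^2=\frac{d\sigma_\kappa^2-d\theta^2}{s^2(\theta)},\qquad s(\theta)=\sin\theta,\ \theta,\ \sinh\theta\quad\text{for}\quad\kappa=-1,\ 0,\ 1. \tag{2.1}$$

Here $d\sigma^2_\kappa$ describes $D$-dimensional AdS, Minkowski or dS spacetime with curvature $\kappa$. One has $0<\theta<\theta_*$, where $\theta_*=\pi$ for $\kappa=-1$ and $\theta_*=\infty$ otherwise. A prime on a function denotes $\partial_\theta$, and

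$$c=s'(\theta),\qquad h=(D-1)/2 .$$

For $\kappa=0$, $\theta$ is the Poincaré coordinate $z$. For $\kappa=-1$, the Poincaré coordinates are $x^1=\rho\cos\theta$ and $z=\rho\sin\theta$, so $\theta$ is the angle measured from the AdS boundary.

A brane is a surface $\theta=\mathrm{const}$. Its extrinsic curvature is $\pm c$ times the induced metric. These surfaces exhaust the pure-tension branes, that is, the timelike hypersurfaces whose extrinsic curvature is a constant $k$ times the induced metric. Indeed, let $Z$ be the position vector in the flat embedding space of AdS and let $\mathbf n$ be the unit normal. Then $\mathbf n-kZ$ is constant along the brane, which is therefore a hyperplane section. Up to an isometry, the cases $|k|<1$, $|k|=1$ and $|k|>1$ give the three foliations (2.1).

We consider the region $\theta_1<\theta<\theta_2$ between two branes, either of which may be absent. For a single brane at $\theta_0$, the regions $\theta<\theta_0$ and $\theta>\theta_0$ are called the L- and R-regions, as in [5]. We take $\kappa=\pm1$ and use the known case $\kappa=0$ as a check.

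The vacuum is defined by its Euclidean two-point function, with the fastest fall-off at the AdS boundary. For $\kappa=-1$ this is the ground state with respect to the Poincaré time, the state used in [5,10,13]. For $\kappa=1$ it is the dS-invariant Euclidean vacuum. In the absence of branes, both prescriptions give the standard AdS-invariant state.

The Euclidean slices $\Sigma$ are the hyperbolic space $H^D$ for $\kappa=-1$ and the sphere $S^D$ for $\kappa=1$. In the second case $\theta=\infty$ is a regular point of the Euclidean bulk, and it corresponds to the horizon. We expand the fields in harmonics on $\Sigma$ labelled by $\lambda\geq0$, with the density $d\mu(\lambda)$ per unit volume. These densities are taken from [21–23] and are quoted below with the notations

$$C_D=\frac{2}{(4\pi)^{D/2}\Gamma(D/2)},\qquad V_D=\frac{2\pi^{(D+1)/2}}{\Gamma((D+1)/2)} .$$

For every field, the dependence on $\theta$ will be described by a pair $\chi=(u,v)^T$ obeying

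$$u'=-wu+k_1v,\qquad v'=wv+k_2u . \tag{2.2}$$

We denote by $X=(u_X,v_X)^T$ the solution allowed at $\theta=0$ and by $Y=(u_Y,v_Y)^T$ the solution allowed at $\theta_*$. Their Wronskian

$$W=v_Xu_Y-u_Xv_Y \tag{2.3}$$

is constant. The boundary condition on the brane $j=1,2$ has the form

$$\bar\chi_j\equiv A_ju(\theta_j)+B_jv(\theta_j)=0. \tag{2.4}$$

### 2.2 Scalar field

For the mass $m\ge0$ and the curvature coupling $\xi$, the Euclidean field equation is $(-\nabla^2+M^2)\varphi=0$, where

$$M^2=m^2-D(D+1)\xi,\qquad \nu=\sqrt{D^2/4+M^2}\ \ge 0 .$$

The eigenvalues of $-\nabla_\Sigma^2$ are $q^2=\lambda^2-\kappa h^2$. The densities are

$$d\mu_{\rm sc}=C_D\left|\frac{\Gamma(h+i\lambda)}{\Gamma(i\lambda)}\right|^2d\lambda\quad(\kappa=-1),$$

$$d\mu_{\rm sc}=\sum_{l=0}^\infty\frac{(2l+D-1)(l+D-2)!}{l!\,(D-1)!\,V_D}\,\delta(\lambda-l-h)\,d\lambda\quad(\kappa=1). \tag{2.5}$$

We write the radial function as $f=s^hu$ and set $f'=s^hv$. This gives (2.2) with

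$$w=hc/s,\qquad k_1=1,\qquad k_2=q^2+M^2/s^2 ,$$

or, equivalently,

$$u''=\left[\lambda^2+(\nu^2-1/4)/s^2\right]u . \tag{2.6}$$

The Robin condition $(1+\beta_jn^\mu\nabla_\mu)\varphi=0$, with the inward unit normal $n^\mu$, corresponds to $A_j=1$ and $B_j=(-1)^{j+1}\beta_js(\theta_j)$. The Dirichlet and Neumann conditions are $u=0$ and $v=0$.

For $\kappa=-1$ the solutions are expressed through the conical function [24]:

$$u_X=\sqrt{\sin\theta}\;\mathsf P^{-\nu}_{i\lambda-1/2}(\cos\theta)=\frac{\sqrt{\sin\theta}\,\tan^\nu\frac\theta2}{\Gamma(\nu+1)}\,{}_2F_1\!\left(\tfrac12+i\lambda,\tfrac12-i\lambda;\nu+1;\sin^2\tfrac\theta2\right),$$

$$u_Y(\theta)=u_X(\pi-\theta),\qquad W=2\,|\Gamma(\nu+1/2+i\lambda)|^{-2}. \tag{2.7}$$

For $\kappa=1$ they are

$$u_X=\sqrt{\sinh\theta}\,P^{-\nu}_{\lambda-1/2}(\cosh\theta),\qquad W=\sqrt{\frac2\pi}\,\frac{\Gamma(\lambda+1)}{\Gamma(\lambda+\nu+1/2)},$$

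$$u_Y=e^{-\lambda\theta}(1-e^{-2\theta})^{\nu+1/2}\,{}_2F_1\!\left(\nu+\tfrac12,\lambda+\nu+\tfrac12;\lambda+1;e^{-2\theta}\right). \tag{2.8}$$

Here and below, the second components follow from the first equation in (2.2).

### 2.3 Dirac field

The Euclidean equation is $(\gamma^\mu\nabla_\mu+m)\psi=0$, with Hermitian $N\times N$ matrices and $N=2^{[(D+1)/2]}$. The bag condition reads $(1+\gamma^\mu n_\mu)\psi=0$. After the rescaling $\psi=s^{D/2}\chi$, the operator becomes $\gamma^\theta\partial_\theta+\mathcal D_\Sigma+m/s$, where $\mathcal D_\Sigma$ is the Dirac operator along $\Sigma$.

The operator $\mathcal D_\Sigma$ is anti-Hermitian, has no kernel and anticommutes with $\gamma^\theta$. Hence the modes with $-\mathcal D_\Sigma^2=\lambda^2$ form doublets on which $\gamma^\theta=-\sigma_3$ and $\mathcal D_\Sigma=\lambda\sigma_3\sigma_1$, in terms of the Pauli matrices. On a doublet the full operator is

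$$-\sigma_3\left[\partial_\theta-(m/s)\sigma_3-\lambda\sigma_1\right]. \tag{2.9}$$

This gives (2.2) with $w=-m/s$ and $k_1=k_2=\lambda$. The bag conditions become $v(\theta_1)=0$ and $u(\theta_2)=0$. The density of doublets is

$$d\mu_{\rm f}=\frac N2C_D\left|\frac{\Gamma(D/2+i\lambda)}{\Gamma(1/2+i\lambda)}\right|^2d\lambda\quad(\kappa=-1),$$

$$d\mu_{\rm f}=\sum_{l=0}^\infty\frac{N\,(l+D-1)!}{l!\,(D-1)!\,V_D}\,\delta(\lambda-l-D/2)\,d\lambda\quad(\kappa=1). \tag{2.10}$$

Let $t=\tan(\theta/2)$ for $\kappa=-1$ and $t=\tanh(\theta/2)$ for $\kappa=1$, so that $t'/t=1/s$. The substitution $u=t^m\Phi$, $v=t^m\Phi'/\lambda$ leads to

$$\Phi''+(2m/s)\Phi'=\lambda^2\Phi .$$

This is a hypergeometric equation in the variable $\sin^2(\theta/2)$ or $-\sinh^2(\theta/2)$. The allowed solution has $u\sim\theta^m$ and $v\sim\theta^{m+1}$ at the AdS boundary. For $\kappa=-1$ we get

$$u_X=t^m\,{}_2F_1\!\left(i\lambda,-i\lambda;m+\tfrac12;\sin^2\tfrac\theta2\right),$$

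$$Y(\theta)=\begin{pmatrix}v_X(\pi-\theta)\\-u_X(\pi-\theta)\end{pmatrix},\qquad W=\frac{\Gamma^2(m+1/2)}{|\Gamma(m+1/2+i\lambda)|^2}. \tag{2.11}$$

For $\kappa=1$, with $y=\sinh^2(\theta/2)$,

$$u_X=t^m\,{}_2F_1(\lambda,-\lambda;m+\tfrac12;-y),\qquad W=\frac{\Gamma(m+1/2)\Gamma(\lambda+1/2)}{\sqrt\pi\,\Gamma(\lambda+m+1/2)},$$

$$u_Y=t^m(4y)^{-\lambda}\,{}_2F_1(\lambda,\lambda-m+\tfrac12;2\lambda+1;-1/y). \tag{2.12}$$

Both Wronskians are evaluated in the limit $\theta\to\theta_*$.

### 2.4 Electromagnetic field

Let $A$ be the part of the vector potential tangent to $\Sigma$, and let $d$ be the exterior derivative on $\Sigma$. For $D\geq 3$ there are no square-integrable harmonic one-forms on $\Sigma$. Therefore $A=A^T+d\alpha$ with transverse $A^T$, and the Euclidean action is

$$\frac12\int d\theta\,s^{3-D}\int_\Sigma\left[|\partial_\theta A^T|^2+|dA^T|^2+|d(\partial_\theta\alpha-A_\theta)|^2\right]. \tag{2.13}$$

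For the perfect conductor condition, $A$ vanishes on the brane up to a gauge transformation. The confining condition $n^\mu F_{\mu\rho}=0$ is obtained when $A$ is varied freely there.

In both cases $A_\theta$ is unconstrained in the interior. The gauge-invariant form $d(\partial_\theta\alpha-A_\theta)$ is thus an arbitrary exact form at each $\theta$, and it enters (2.13) algebraically. Its correlator is $s^{D-3}\delta(\theta-\tilde\theta)$ times the projector on exact forms, with or without branes. Consequently, only $A^T$ contributes to the brane-induced VEVs.

On transverse forms the Hodge Laplacian has the eigenvalues $q^2=\lambda^2-\kappa(h-1)^2$, with the density

$$d\mu_{\rm em}=(D-1)\,\frac{\lambda^2-\kappa h^2}{\lambda^2-\kappa(h-1)^2}\,d\mu_{\rm sc}. \tag{2.14}$$

The radial function $f$ of $A^T$ obeys $(s^{3-D}f')'=q^2s^{3-D}f$. Setting $f=s^{h-1}u$ and $f'=s^{h-1}v$, we obtain (2.2) with

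$$w=(h-1)c/s,\qquad k_1=1,\qquad k_2=q^2 .$$

This is (2.6) with $\nu=D/2-1$, so $u_X$, $u_Y$ and $W$ are given by (2.7) and (2.8). The conductor condition is $u=0$ and the confining condition is $v=0$.

### 2.5 Signs of the modes and stability

For bosonic fields, $u_X$ and $u_Y$ are positive. For $\kappa=-1$, and for $u_Y$ at $\kappa=1$, the hypergeometric series have positive terms. The remaining case follows from $(u_X/u_Y)'=W/u_Y^2>0$. Differentiating (2.6) with respect to $\lambda^2$ and integrating over $\theta$, we find

$$\frac{\partial}{\partial\lambda^2}\frac{v_X}{u_X}=\frac1{u_X^2}\int_0^\theta u_X^2\,d\theta>0,\qquad \frac{\partial}{\partial\lambda^2}\frac{v_Y}{u_Y}=-\frac1{u_Y^2}\int_\theta^{\theta_*}u_Y^2\,d\theta<0. \tag{2.15}$$

These ratios tend to $\pm\infty$ for $\lambda\to\infty$ (see Section 3.3).

Consider a single Robin brane with $\beta\ne0$. Let $\lambda_0$ be the bottom of the spectrum: $\lambda_0=0$ for $\kappa=-1$ and $\lambda_0=h$ for $\kappa=1$. By (2.15), the quantity $\bar X$ in the L-region, or $\bar Y$ in the R-region, has no zero with $\lambda\ge\lambda_0$ if and only if

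$$\frac1\beta<\left.\frac{sv_X}{u_X}\right|_{\theta_0,\lambda_0}\ \ \text{(L-region)},\qquad \frac1\beta<-\left.\frac{sv_Y}{u_Y}\right|_{\theta_0,\lambda_0}\ \ \text{(R-region)}. \tag{2.16}$$

If the inequality is reversed, there is exactly one zero $\lambda_*>\lambda_0$. The rescaled Euclidean operator then has the spectral values $\lambda^2-\lambda_*^2$, some of which are negative. Hence (2.16) is the stability condition for the vacuum.

For a perpendicular brane, the values of $\mathsf P$ and its derivative at zero give

$$\frac1\beta<\frac{2\,\Gamma^2(\nu/2+3/4)}{\Gamma^2(\nu/2+1/4)} . \tag{2.17}$$

A range of positive $\beta$ is therefore stable. This differs from the condition $(1+\beta\partial_1)\varphi=0$ of [5,10], whose proper Robin length varies along the brane and which is unstable for every finite $\beta>0$. For two Robin branes we assume that the rescaled operator is strictly positive for the pair and for each brane separately.

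Definite signs of the VEVs will be obtained in the following *standard cases*, to which we assign a number $\eta$:

- a minimally coupled scalar field (with $m>0$ if $\kappa=1$), with the Dirichlet ($\eta=1$) or Neumann ($\eta=-1$) condition;
- the Dirac field with the bag condition ($\eta=1$);
- the electromagnetic field with the conductor ($\eta=1$) or confining ($\eta=-1$) condition.

In these cases $k_1,k_2>0$ for $\lambda>0$ in the spectrum, and $(uv)'=k_1v^2+k_2u^2>0$. The product $u_Xv_X$ vanishes at $\theta=0$, and $u_Yv_Y$ vanishes at $\theta_*$. It follows that no component has an interior zero, and

$$u_X,\ v_X,\ u_Y>0,\qquad v_Y<0 . \tag{2.18}$$

## 3 Vacuum energy-momentum tensor

### 3.1 General properties

We write $\langle T_\mu^\rho\rangle=\langle T_\mu^\rho\rangle_0+\langle T_\mu^\rho\rangle_{\rm b}$, where the first term is the renormalized VEV without branes and is proportional to $\delta_\mu^\rho$. Away from the branes, the difference of the two-point functions with and without branes is smooth. The brane-induced part is obtained from this difference by point splitting, with no further renormalization.

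The state is invariant under the isometries of the slices. Hence the only nonzero components are

$$\langle T_i^k\rangle_{\rm b}=\varepsilon(\theta)\,\delta_i^k,\qquad \langle T_\theta^\theta\rangle_{\rm b}=-P(\theta), \tag{3.1}$$

where $i,k$ refer to the slice, $\varepsilon$ is the energy density and $P$ is the normal pressure. The mixed Euclidean components have the opposite signs.

Let us introduce the reflection coefficients

$$R_1=\bar X_1/\bar Y_1,\qquad R_2=\bar Y_2/\bar X_2, \tag{3.2}$$

with $R_j=0$ if the brane $j$ is absent. The solutions $Z_1=X-R_1Y$ and $Z_2=Y-R_2X$ obey the conditions at $\theta_1$ and $\theta_2$, respectively. Their Wronskian is $W(1-R_1R_2)$. We define the matrix

$$g(\theta,\tilde\theta)=\frac{Z_2(\theta)Z_1^T(\tilde\theta)}{W(1-R_1R_2)}\quad\text{for }\theta>\tilde\theta,\qquad g(\tilde\theta,\theta)=g^T(\theta,\tilde\theta). \tag{3.3}$$

For bosons, the derivative of $g_{11}$ jumps by $-1$ at $\theta=\tilde\theta$, so $g_{11}$ is the Green function of (2.6). The other entries give the correlators containing $v$. For the Dirac field, $-g\sigma_1$ jumps by $-\sigma_3$, so it is the Green function of (2.9).

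Subtracting the expression with $R_1=R_2=0$, we obtain for either ordering of the arguments

$$g_{\rm b}=-\frac{R_1YY^T+R_2XX^T-R_1R_2(XY^T+YX^T)}{W(1-R_1R_2)} . \tag{3.4}$$

In each product, the first factor is taken at $\theta$ and the second at $\tilde\theta$.

### 3.2 Evaluation of the VEVs

By polarization, it is sufficient to find the contribution of a term $\chi\chi^T$, where $\chi$ solves (2.2). We write its contributions to $\varepsilon$ and $P$ as $s^{D+1}E\,d\mu$ and $s^{D+1}\Pi\,d\mu$.

**Scalar field.** On shell, the Euclidean tensor is

$$T_{\mu\rho}=\nabla_\mu\varphi\nabla_\rho\varphi+\left[(\xi-\tfrac14)g_{\mu\rho}\nabla^2-\xi\nabla_\mu\nabla_\rho-D\xi g_{\mu\rho}\right]\varphi^2 .$$

We use an orthonormal frame and omit the common factor $s^{D+1}$. Then $\varphi^2$ contributes $u^2/s^2$, and $\nabla^2\varphi^2$ contributes $2(v^2+k_2u^2)$. The normal component of $\nabla\varphi\nabla\varphi$ gives $v^2$. By isotropy, each tangential diagonal component gives $q^2u^2/D$. Each tangential diagonal component of $\nabla\nabla\varphi^2$ gives $-2(c/s)uv$, and its normal component follows from the trace. Collecting the terms, we get

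$$E=\left(\tfrac12-2\xi\right)(v^2+k_2u^2)-\frac{q^2}{D}u^2-2\xi\frac cs\,uv+D\xi\frac{u^2}{s^2},$$

$$\Pi=\tfrac12(v^2-k_2u^2)-2D\xi\frac cs\,uv-D\xi\frac{u^2}{s^2}. \tag{3.5}$$

**Dirac field.** The contribution to $\langle\psi\bar\psi\rangle$ is $-s^D\chi\chi^T\sigma_1$. Taking the trace, with the fermionic minus sign, gives $2s^Duv$ for $\langle\bar\psi\psi\rangle$. In the same way, the normal component of $T_{\mu\rho}=\frac12\bar\psi\gamma_{(\mu}\overleftrightarrow\nabla_{\rho)}\psi$ gives

$$\Pi=-\chi^T\sigma_1\sigma_3\chi'=uv'-vu' .$$

The spin connection has no $\theta$ component, and the derivatives of $s^{D/2}$ cancel in the antisymmetric derivative. Using (2.2) and the trace relation $D\varepsilon-P=m\langle\bar\psi\psi\rangle_{\rm b}$, we find

$$E=\frac\lambda D(u^2-v^2),\qquad \Pi=\lambda(u^2-v^2)-\frac{2m}{s}uv . \tag{3.6}$$

**Electromagnetic field.** In an orthonormal frame, $F_{\theta i}F_{\theta i}$ and $F_{ik}F_{ik}$ contribute $s^{D+1}v^2$ and $2s^{D+1}q^2u^2$. The normal component and the tangential trace of $T_{\mu\rho}=F_{\mu\sigma}F_\rho{}^\sigma-\frac14g_{\mu\rho}F^2$ then give

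$$E=\frac{(D-2)v^2+(D-4)q^2u^2}{2D},\qquad \Pi=\frac{v^2-q^2u^2}{2}. \tag{3.7}$$

For a quadratic form $Q$, let $Q[\cdot,\cdot]$ be the associated symmetric bilinear form. Combining (3.4) with (3.5)–(3.7), we arrive at the main result:

$$\boxed{\;\{\varepsilon,P\}=-s^{D+1}(\theta)\int d\mu(\lambda)\,\frac{R_1Q[Y,Y]+R_2Q[X,X]-2R_1R_2Q[X,Y]}{W\,(1-R_1R_2)},\quad Q=\{E,\Pi\}.\;} \tag{3.8}$$

It is an integral for tilted branes and a series for dS branes.

Differentiation with the help of (2.2) shows that, for all three fields,

$$\Pi'=(c/s)\,\Theta,\qquad \Theta\equiv DE-\Pi . \tag{3.9}$$

This is equivalent to the covariant continuity equation

$$sP'=Dc\,(\varepsilon+P). \tag{3.10}$$

In the standard cases the trace form is

$$\Theta_{\rm sc}=h(v^2+k_2u^2)+\frac{m^2u^2}{s^2},\qquad\Theta_{\rm f}=\frac{2m}{s}uv,\qquad\Theta_{\rm em}=\frac{D-3}2(v^2+q^2u^2). \tag{3.11}$$

As a check, take $\kappa=0$. The densities are then $C_D\lambda^{D-1}d\lambda$ multiplied by $1$, $N/2$ and $D-1$. For bosons, $u_X=\sqrt z I_\nu(\lambda z)$, $u_Y=\sqrt zK_\nu(\lambda z)$ and $W=1$. For the Dirac field, $X=\sqrt z(I_{m-1/2},I_{m+1/2})^T$, $Y=\sqrt z(K_{m-1/2},-K_{m+1/2})^T$ and $W=1/\lambda$. With the variable $x=\lambda z$, (3.8) reproduces the L- and R-region formulas of [5] for all three fields.

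### 3.3 Convergence and behavior near the brane

In all cases $u''=(\lambda^2+U)u$, with $U$ independent of $\lambda$. For the Dirac field, $U=m(m-c)/s^2$. On a compact subinterval of $(0,\theta_*)$, this equation has Liouville–Green solutions $e^{\pm\lambda\theta}[1+O(1/\lambda)]$ with the logarithmic derivatives $\pm\lambda+O(1)$ [24, §2.7].

At the left end of the subinterval, $u_X>0$ and $u_X'/u_X$ is bounded below uniformly in $\lambda$, by (2.15) or (2.18). At that point the decaying part of $u_X$ is therefore at most a fixed multiple of the growing part. On any smaller subinterval it is exponentially smaller. The same argument applies to $u_Y$ at the right end. Hence

$$u_X\propto e^{\lambda\theta}[1+O(1/\lambda)],\qquad u_Y\propto e^{-\lambda\theta}[1+O(1/\lambda)],$$

and these relations can be differentiated.

Up to powers of $\lambda$, the three terms in (3.8) are then bounded by $e^{-2\lambda(\theta-\theta_1)}$, $e^{-2\lambda(\theta_2-\theta)}$ and $e^{-2\lambda(\theta_2-\theta_1)}$. The densities grow as $\lambda^{D-1}$. The convergence is thus exponential and locally uniform away from the branes, which justifies taking derivatives and the coincidence limit under the integral.

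The denominators have no zeros on the spectrum, by Section 2.5 and the inequality $R_1R_2<1$ of Section 6. The only exception is the endpoint $\lambda=0$ for two confining branes with $D=3$ and $\kappa=-1$. There $1-R_1R_2$ has a double zero. The numerator is proportional to $R_1+R_2+2R_1R_2\cosh\pi\lambda=O(\lambda^2)$, so the integrand remains bounded.

Consider the L-region near a brane at $\theta_0$, at the geodesic distance $\ell\approx(\theta_0-\theta)/s(\theta_0)$. For bosons and large $\lambda$,

$$\frac{R_2u_X^2}{W}\approx\pm \frac{e^{-2\lambda(\theta_0-\theta)}}{2\lambda},$$

with the upper sign for the condition $u=0$ and the lower sign otherwise. For the Dirac field the right-hand side is $e^{-2\lambda(\theta_0-\theta)}/2$. In that case the identity

$$(u^2-v^2)'=(2m/s)(u^2+v^2) \tag{3.12}$$

gives $u_X^2-v_X^2\approx2mu_X^2/(\lambda s)$. With $\xi_D=(D-1)/(4D)$, the leading terms are

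$$\varepsilon_{\rm sc}\approx\pm\frac{2D(\xi-\xi_D)\,G}{\ell^{D+1}},\qquad \varepsilon_{\rm f}\approx-\frac{NmG}{D\,\ell^{D}},\qquad \varepsilon_{\rm em}\approx\mp\frac{(D-1)(D-3)\,G}{2\,\ell^{D+1}}, \tag{3.13}$$

where $G=\Gamma((D+1)/2)/(4\pi)^{(D+1)/2}$. These are the Minkowskian terms, and they do not depend on the tension.

The tension appears in the normal pressure. When $c(\theta_0)$ and the coefficients in (3.13) are nonzero, integration of (3.10) gives

$$P\approx c(\theta_0)\,\ell\,\varepsilon\ \ \text{(bosons)},\qquad P\approx\frac{D}{D-1}\,c(\theta_0)\,\ell\,\varepsilon\ \ \text{(Dirac field)}. \tag{3.14}$$

## 4 Brane intersecting the AdS boundary at an arbitrary angle

For $\kappa=-1$ it is sufficient to consider the region $0<\theta<\theta_0$ with $0<\theta_0<\pi$. The other side of the brane follows by the reflection $\theta\to\pi-\theta$. Formula (3.8) reduces to

$$\{\varepsilon,P\}=-\sin^{D+1}\theta\int d\mu(\lambda)\,\frac{R_2}{W}\,\{E,\Pi\}[X,X]. \tag{4.1}$$

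For example, the energy density of the Dirac field is

$$\varepsilon_{\rm f}=-\frac{NC_D}{2D}\sin^{D+1}\theta\int_0^\infty d\lambda\,\lambda\left|\frac{\Gamma(\frac D2+i\lambda)\Gamma(m+\frac12+i\lambda)}{\Gamma(\frac12+i\lambda)\Gamma(m+\frac12)}\right|^2\frac{v_X(\pi-\theta_0)}{u_X(\theta_0)}\left[u_X^2(\theta)-v_X^2(\theta)\right]. \tag{4.2}$$

### 4.1 Signs of the energy density and pressure

In the standard cases, (2.18) shows that $R_2$ has the sign $\eta$. The form $E[X,X]$ is positive. For the scalar field, and for the electromagnetic field with $D\ge4$, this is seen from (3.5) and (3.7). For the electromagnetic field with $D=3$, $E[X,X]=1/(3\pi)$. For the Dirac field it follows by integrating (3.12) from $\theta=0$. Hence, for all angles and distances,

$$\operatorname{sgn}\varepsilon=-\eta . \tag{4.3}$$

For the massless Dirac field and the $D=3$ electromagnetic field one has $P=D\varepsilon$. In the other standard cases $\Theta[X,X]>0$ by (3.11), and $\Pi[X,X]$ vanishes at $\theta=0$. Equation (3.9) then shows that the function $-\eta P/\sin^{D+1}\theta$ is positive and increasing for $\theta<\pi/2$, and strictly decreasing for $\theta>\pi/2$. If $\theta_0>\pi/2$, it tends to $-\infty$ on the brane, by (3.14). We conclude the following.

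- For $\theta_0\le\pi/2$, the normal pressure has the sign $-\eta$ everywhere.
- For $\theta_0>\pi/2$, it has exactly one zero, located in $\pi/2<\theta<\theta_0$. Its sign is $\eta$ between this zero and the brane, and $-\eta$ beyond it.

In the standard cases this sign change occurs for neither a parallel nor a perpendicular brane.

### 4.2 Large distances

The geodesic distance from the brane is $\ell=\ln[\tan(\theta_0/2)/\tan(\theta/2)]$, so large distances correspond to $\theta\to0$. The series in (2.7) and (2.11) have positive coefficients. They and their derivatives are thus bounded by their values at a fixed $\theta<\theta_0$, and the limit can be taken under the integral.

Let $\gamma=2\nu$, $2m+1$ and $D-2$ for the scalar ($\nu>0$), Dirac and electromagnetic fields, respectively. Then

$$\varepsilon\approx-\left[2\tan(\theta_0/2)\,e^{-\ell}\right]^{D+\gamma}\int d\mu\,\frac{R_2}{W}\,\mathcal A,\qquad P\approx\frac D\gamma\,\varepsilon, \tag{4.4}$$

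where

$$\mathcal A_{\rm sc}=-\frac{2\nu\left[(\xi-\frac14)(D+2\nu)+\xi\right]}{4^{\nu}\,\Gamma^2(\nu+1)},\qquad\mathcal A_{\rm f}=\frac{\lambda}{4^mD},\qquad\mathcal A_{\rm em}=\frac{(D-2)^3}{2^{D-1}D\,\Gamma^2(D/2)} .$$

The exponent is independent of the angle and is the same on both sides of the brane. By comparison, on the horizon side of a parallel brane the generic decay is $e^{-\gamma\ell}$ or slower [5]. Any nonzero tilt therefore increases the exponent by at least $D$.

### 4.3 Special cases

For $\theta_0=\pi/2$, the Dirichlet and Neumann conditions give $R_2=1$ and $R_2=-1$. The normalization integral for the continuous dual Hahn weight [24, §18.25], with one parameter equal to $1/2$, reads

$$\int_0^\infty\left|\frac{\Gamma(a_1+i\lambda)\Gamma(a_2+i\lambda)}{\Gamma(i\lambda)}\right|^2d\lambda=\tfrac12\,\Gamma(a_1+a_2)\,\Gamma(a_1+\tfrac12)\,\Gamma(a_2+\tfrac12).$$

With its help, (4.4) becomes

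$$\varepsilon_{\rm sc}\approx\pm\frac{\left[(\xi-\frac14)(D+2\nu)+\xi\right]\Gamma(\nu+D/2)}{\pi^{D/2}\,\Gamma(\nu)\,(2x^1/z)^{D+2\nu}},$$

in agreement with [5,10].

The dependence on the angle can be checked for the electromagnetic field in $D=3$. Here $u_X=\sqrt{2/\pi}\,\sinh(\lambda\theta)/\lambda$. For the conductor condition and with $p=\pi/\theta_0$, we get

$$\varepsilon_{\rm em}=-\frac{\sin^4\theta}{6\pi^2}\int_0^\infty d\lambda\,\lambda(\lambda^2+1)(\coth\lambda\theta_0-\coth\lambda\pi)=-\frac{(p^2-1)(p^2+11)}{720\pi^2}\sin^4\theta .$$

This is the conformal image of the Deutsch–Candelas result for a conducting wedge [25].

### 4.4 Off-diagonal component and shear force

In the $(x^1,z)$ plane, the direction of increasing $\theta$ is $(-\sin\theta,\cos\theta)$. Transforming (3.1) to Poincaré coordinates, with $x^D=z$, we find

$$\langle T_1^1\rangle_{\rm b}=\varepsilon-(\varepsilon+P)\sin^2\theta,\qquad\langle T_D^D\rangle_{\rm b}=\varepsilon-(\varepsilon+P)\cos^2\theta,$$

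$$\langle T_D^1\rangle_{\rm b}=(\varepsilon+P)\sin\theta\cos\theta=\frac{x^1}{z}\left(\langle T_0^0\rangle_{\rm b}-\langle T_1^1\rangle_{\rm b}\right). \tag{4.5}$$

The exact Dirichlet and Neumann expressions in Section 5 of [5] obey these relations identically.

In [5] the off-diagonal component was interpreted as a shear force on the brane. For the boundary conditions considered here, (4.5) shows that it arises only from the rotation of the Poincaré frame relative to the geodesics normal to the brane. By (3.1), the tangential stress vanishes on every surface at a fixed geodesic distance from the brane. Moreover, AdS$_D$ has no nonzero invariant vector field. The shear force is therefore zero in any renormalization scheme that preserves the symmetry of the problem.

This conclusion does not apply to the condition $(1+\beta\partial_1)\varphi=0$ with finite nonzero $\beta$, or to the two parallel branes of [11]. In those problems the symmetry is broken.

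## 5 Geometry with a de Sitter brane

For $\kappa=1$, a brane at $\theta_0$ has the Hubble constant $H=\sinh\theta_0$. The VEVs in the L- and R-regions are

$$\{\varepsilon,P\}_{\rm L}=-\sinh^{D+1}\theta\int d\mu\,\frac{R_2}{W}\{E,\Pi\}[X,X],$$

$$\{\varepsilon,P\}_{\rm R}=-\sinh^{D+1}\theta\int d\mu\,\frac{R_1}{W}\{E,\Pi\}[Y,Y]. \tag{5.1}$$

The integrals stand for the sums over $l$ defined by (2.5), (2.10) and (2.14). The R-region is the bulk of the inflating Randall–Sundrum model.

Consider the standard cases without conformal invariance. Now $c>0$ everywhere, and the argument of Section 4.1 gives $\operatorname{sgn}\varepsilon_{\rm L}=\operatorname{sgn}P_{\rm L}=-\eta$.

In the R-region we integrate (3.9) and (3.12) from $\theta=\infty$. For bosons, $E[Y,Y]>0$, $\Pi[Y,Y]<0$ and $\operatorname{sgn}R_1=\eta$. For the Dirac field, $E[Y,Y]<0$, $\Pi[Y,Y]>0$ and $R_1<0$. Thus, for all $H$ and all distances,

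$$\operatorname{sgn}\varepsilon_{\rm R}=-\eta,\qquad\operatorname{sgn}P_{\rm R}=\eta . \tag{5.2}$$

Let us now find the limit on the horizon for general parameters. Since $U$ is integrable at infinity, the estimate $u_Y=e^{-\lambda\theta}[1+O(1/\lambda)]$ is uniform for $\theta\ge\theta_0$. The terms in (5.1) with $2\lambda>D+1$ therefore have a vanishing sum for $\theta\to\infty$. Four terms remain.

- For the scalar mode $l=0$, the second equation in (2.2) gives $v\approx-M^2u/[(D+1)s^2]$.
- For the scalar mode $l=1$, $v\approx-u$ and $q^2=D$.
- For the Dirac mode $l=0$, $v\approx-u$, and (3.12) gives $u^2-v^2\approx-4mu^2/[(D+1)s]$.
- For the electromagnetic mode $l=1$, $v\approx-2u$ and $q^2=2(D-1)$.

Substitution in (3.5)–(3.7) shows that $s^{D+1}(E+\Pi)\to0$ for each of them. Hence $\langle T_\mu^\rho\rangle_{\rm b}\to\varepsilon^H\delta_\mu^\rho$ on the horizon. Denoting by $b_l$ the value of $R_1/W$ for the mode $l$ of the given field, we obtain

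$$\varepsilon^H_{\rm sc}=\frac{2^{1-D}}{V_D}\left[\left(\frac{2D\xi M^2}{D+1}-\frac{M^2}2-D\xi\right)b_0+\frac{D(D+1)}2(\xi-\xi_D)\,b_1\right],$$

$$\varepsilon^H_{\rm f}=\frac{2^{1-D}Nm}{(D+1)V_D}\,b_0,\qquad \varepsilon^H_{\rm em}=-\frac{D(D+1)(D-3)}{2^{D+2}V_D}\,b_1 . \tag{5.3}$$

For a flat brane, the induced VEV vanishes on the horizon [5]. A dS brane instead induces there a finite term of the cosmological constant type. This term vanishes for conformally invariant fields.

For the electromagnetic field in a five-dimensional bulk ($D=4$), the result is elementary. With $x=\cosh\theta$, the $l=1$ radial function $f=\sqrt s\,u$ obeys $(x^2-1)\partial_x^2f=6f$. We can take $f_X=x(x^2-1)$ and $f_Y=2^{-5/2}\,5f_XJ(x)$, for which $W=2^{-5/2}\,5$. Here

$$J(x)=\int_x^\infty\frac{dx}{f_X^2}=\frac1x+\frac{x}{2(x^2-1)}-\frac32\operatorname{arccoth}x .$$

With $x_0=\sqrt{1+H^2}$, (5.3) gives for the conductor and confining conditions

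$$\varepsilon^H_{\rm cond}=-\frac{3}{20\pi^2J(x_0)},\qquad\varepsilon^H_{\rm conf}=\frac{3}{20\pi^2}\left[\frac1{x_0H^2(2+3H^2)}-J(x_0)\right]^{-1}. \tag{5.4}$$

For $H\to0$ these behave as $-3H^2/(10\pi^2)$ and $1/[10\pi^2\ln(1/H)]$. For the confining condition, the flat-brane value is thus approached only logarithmically.

## 6 Casimir forces between two branes

The interaction pressure $P_j^{\rm int}$ on the brane $j$ is the limit for $\theta\to\theta_j$ of the normal pressure minus its value for that brane alone. Negative values correspond to attraction.

For $j=1$, subtracting the single-brane term from (3.4) leaves

$$-\frac{R_2Z_1Z_1^T}{W(1-R_1R_2)} .$$

From (2.3) and (2.4), one has $Z_1(\theta_1)=(W/\bar Y_1)(-B_1,A_1)^T$. The second brane is treated in the same way. Let $\Pi_j$ be the value of the form $\Pi$ at $\theta_j$ for $(u,v)=(-B_j,A_j)$. Then

$$P_1^{\rm int}=-s^{D+1}(\theta_1)\int d\mu\,\frac{W R_2\,\Pi_1}{\bar Y_1^2\,(1-R_1R_2)},\qquad P_2^{\rm int}=-s^{D+1}(\theta_2)\int d\mu\,\frac{WR_1\,\Pi_2}{\bar X_2^2\,(1-R_1R_2)} . \tag{6.1}$$

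Up to powers of $\lambda$, the integrands decay as $e^{-2\lambda(\theta_2-\theta_1)}$. Both pressures are therefore finite.

In the standard cases $R_1R_2<1$ for $\lambda>0$. For bag conditions, and for different bosonic conditions on the two branes, the product is negative by (2.18). For identical bosonic conditions we use

$$(u_X/u_Y)'=W/u_Y^2,\qquad (v_X/v_Y)'=-k_2W/v_Y^2 .$$

Together with (2.18), these show that $|u_X/u_Y|$ and $|v_X/v_Y|$ increase with $\theta$. Hence $0<R_1R_2<1$.

For bosons, $\Pi_j=1/2$ if $\eta_j=1$ and $\Pi_j=-k_2/2$ if $\eta_j=-1$, while $\operatorname{sgn}R_j=\eta_j$. For the Dirac field, $\Pi_1=-\Pi_2=\lambda$ and $R_1<0<R_2$. In all these cases

$$\operatorname{sgn}P_1^{\rm int}=\operatorname{sgn}P_2^{\rm int}=-\eta_1\eta_2 . \tag{6.2}$$

The forces are attractive for identical conditions and repulsive for different ones, at all positions of the two AdS or dS branes. For two Dirichlet branes the argument uses only the positivity of $u_X$ and $u_Y$, so attraction holds for every curvature coupling with $\nu\ge0$.

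## 7 Summary

We have extended the Casimir densities on AdS bulk from parallel and perpendicular branes to branes of arbitrary tension. For scalar, Dirac and electromagnetic fields, the brane-induced energy-momentum tensor is given by (3.8), with the quadratic forms (3.5)–(3.7). The formula applies to a single brane and to two branes belonging to the same foliation (2.1). For a single Robin brane, the vacuum is stable in the range (2.16).

For a tilted brane, the VEVs decay as $e^{-(D+\gamma)\ell/a}$ on both sides. In the standard cases the energy density has a fixed sign. For fields that are not conformally invariant, the normal pressure then has exactly one zero on the obtuse side. The off-diagonal Poincaré component is determined by (4.5) and gives no shear force for covariant boundary conditions. For a dS brane, the problem posed in [5], the VEVs are the series (5.1), with the horizon values (5.3). The interaction pressures for two branes are given by (6.1), and their signs by (6.2).

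The background geometry was kept fixed throughout. We have not considered the surface energy-momentum tensor or the self-action forces, which require an additional renormalization on the brane. The tensor (3.8) provides the bulk source needed to study the back-reaction in Karch–Randall and inflating braneworlds.
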